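\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\hS}{\widehat{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ru}{R_{\mathrm{u}}}
\newcommand{\Rh}{R_{\mathrm{h}}}
\newcommand{\Rlin}{R^\star_{\mathrm{lin}}}
\allowdisplaybreaks

\begin{document}

\title{Exact Load-Memory Trade-offs for Data Shuffling\\ with Coded Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A master node repeatedly reassigns $N$ files among $K$ worker nodes over a broadcast link. Elmahdy and Mohajer determined the optimal worst-case load of this system when the workers store uncoded pieces of the files. We show that their trade-off does not survive the removal of this restriction. For every $K\ge3$ and every multiple $N$ of $K$, coded storage achieves a strictly smaller load at every non-integer normalized cache size between $1$ and $K-1$. Our scheme gives $K-2$ new operating points, all lying exactly on the hyperbola through the uncoded corner points. It handles every shuffle and can be repeated indefinitely. Matching converse bounds, valid for arbitrary nonlinear schemes, determine the exact trade-off at both ends of the memory range for every $K$, and on the whole range for three workers. Finally, explicit bounds for linear placement with arbitrary delivery show that the saving does not vanish as $K$ grows.
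\end{abstract}

\section{Introduction}
Distributed training algorithms commonly give each worker a fresh batch of data in every epoch. Moving these batches can cost more than processing them. If the workers have spare memory, a master node can lower this cost by broadcasting combinations of files, from which each worker cancels what it already stores.

The best use of the spare memory is known when it holds only raw pieces of files. This paper asks what changes when it may hold any function of the data.

\subsection{Related Works}
\subsubsection{Data Shuffling in the Master-Worker Framework}
Coded shuffling was introduced by Lee et al.~\cite{lee}. Attia and Tandon formulated the worst-case problem and solved it when there is no spare memory~\cite{at-worst}. They also solved it for two and three workers, assuming that each part of the spare memory depends on a single batch~\cite{at3}. In~\cite{at-near} they gave a converse for uncoded storage and a nearly matching scheme.

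Elmahdy and Mohajer~\cite{em} closed the gap. Let $q=N/K$ be the batch size, $S$ the cache size, and $\hS=S/q$. Under uncoded storage, the optimal worst-case load $\Ru(\hS)$ is the piecewise linear function that agrees at $\hS=1,\dots,K$ with the hyperbola
\begin{equation}\label{eq:hyp}
\Rh(\hS)=q\,\frac{K-\hS}{\hS}.
\end{equation}
Wan et al.~\cite{wan} treated a version without a master node, again with uncoded storage.

\subsubsection{Coded Placement in Coded Caching}
In the caching problem of Maddah-Ali and Niesen~\cite{mn}, uncoded placement is within a factor of about two of optimal~\cite{yma}, but coding across files can help. Chen, Fan and Letaief~\cite{cfl} and G\'omez-Vilardeb\'o~\cite{gv} showed this for small caches. For distinct demands, Vijith Kumar, Rai and Jacob~\cite{vrj} found an optimal coded point for large caches. Shao et al.~\cite{shao} gave further points when every file is requested.

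These are the works closest to ours. We borrow from them the idea of splitting the files into one layer per user, in which that user stores a sum across files. One of our converse bounds adapts the argument of~\cite{vrj}.

Caching schemes do not directly give our results, because a worker must also keep its current batch, and the delivery must exploit it. For example, the scheme of~\cite{cfl} with $N=K$ yields load $K-1$ at $\hS=1+1/K$, which is already achievable at $\hS=1$.

\subsection{Main Contributions}
\begin{itemize}
\item For all $N$ and $K\ge3$, we achieve $\Rh$ exactly at $\hS=mK/(K-1)$, for $m=1,\dots,K-2$. One of these points lies between each two consecutive integers below $K$. Hence $\Ru$ is suboptimal at every non-integer $\hS\in(1,K-1)$.
\item We determine the exact trade-off, over all linear and nonlinear schemes, for $\hS\le K/(K-1)$ and for $\hS\ge K(K-2)/(K-1)$. This settles the three-worker problem completely.
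\item For linear placement with arbitrary delivery, we bound the optimal load from both sides with an explicit error term. At a fixed $\hS$, the limiting gain over uncoded storage can be as large as $9/8$.
\end{itemize}
We do not determine the exact trade-off in the remaining range. Section~\ref{sec:concl} states what is left open.

\subsection{Paper Outline}
Section~\ref{sec:form} gives the model, the results and an example. The placement is described in Section~\ref{sec:place} and the delivery in Section~\ref{sec:deliv}. Section~\ref{sec:conv} proves the converse for arbitrary schemes, and Section~\ref{sec:lin} treats linear placement. Section~\ref{sec:concl} concludes. The lemmas are proved in the appendices.

\section{Problem Formulation and Main Results}\label{sec:form}
\subsection{Formulation of the Problem}
Write $[K]=\{1,\dots,K\}$. The master node holds $N=qK$ independent files $F^1,\dots,F^N$, uniform on a common finite alphabet. Sizes are measured in files.

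At each iteration the files are partitioned into $K$ batches of $q$ files. Worker $k$ is assigned the batch with index set $u(k)$. Its cache $Z_k$ is an arbitrary function of the files, has size at most $S$, and determines that batch. We assume $1\le\hS\le K$.

A new partition $d(1),\dots,d(K)$ is then revealed, and the master broadcasts a message $X$ of size at most $R$. From $X$ and $Z_k$, worker $k$ must recover the files in $d(k)$ without error and compute its next cache. All operations may depend on the partitions revealed so far, but not on later ones.

Let $R^\star(\hS)$ be the infimum of the loads $R$ that can be maintained for every sequence of partitions. Let $\Rlin(\hS)$ be the same infimum when the files are vectors over a finite field and the initial caches are linear functions of them. In the definition of $\Rlin$, the broadcast, the decoders and the updates remain arbitrary. Clearly $R^\star\le\Rlin$.

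Splitting each file between two schemes achieves any convex combination of their operating points. This is called memory sharing.

\subsection{File Transition Graph}
A shuffle is described by a directed multigraph on the workers. File $n$ is an edge from its \emph{holder} $h(n)$ to its \emph{receiver} $r(n)$, where $n\in u(h(n))\cap d(r(n))$. All in-degrees and out-degrees equal $q$. The file \emph{stays} if $h(n)=r(n)$, and \emph{moves} otherwise.

\subsection{Main Results}
\begin{theorem}\label{thm:ach}
Let $K\ge3$ and $m\in[K-2]$. For every multiple $N$ of $K$, a linear scheme achieves
\begin{equation}\label{eq:points}
\hS=\frac{mK}{K-1},\qquad R=q\,\frac{K-1-m}{m}=\Rh(\hS).
\end{equation}
\end{theorem}
The proof is in Sections~\ref{sec:place} and~\ref{sec:deliv}.

\begin{corollary}\label{cor:strict}
For every $K\ge3$, every multiple $N$ of $K$, and every non-integer $\hS\in(1,K-1)$, we have $R^\star(\hS)<\Ru(\hS)$.
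\end{corollary}
\begin{IEEEproof}
The value $mK/(K-1)$ lies in $(m,m+1)$. Since $\Rh$ is strictly convex, the point~\eqref{eq:points} lies strictly below the chord $\Ru$ on that interval. Memory sharing with the two endpoints gives strict inequality throughout the interval.
\end{IEEEproof}

The next theorem shows that the first and last points of~\eqref{eq:points} are optimal. It also shows that Corollary~\ref{cor:strict} cannot be extended beyond $K-1$.

\begin{theorem}\label{thm:exact}
For every $K\ge3$ and every multiple $N$ of $K$,
\begin{equation}\label{eq:exact}
\frac{R^\star(\hS)}{q}=
\begin{cases}
(K-1)(2-\hS), & 1\le\hS\le\dfrac{K}{K-1},\\[3mm]
\dfrac{1}{K-2}\Bigl(K-\dfrac1{K-1}-\hS\Bigr), & \dfrac{K(K-2)}{K-1}\le\hS\le K-1,\\[3mm]
\dfrac{K-\hS}{K-1}, & K-1\le\hS\le K.
\end{cases}
\end{equation}
For $K=4$ we also have $R^\star(2)=q$.
\end{theorem}
The proof is in Section~\ref{sec:conv}. In particular, for $K=3$ and $K=4$ the corner points of~\cite{em} are optimal with no assumption on the storage, although the segments between them are not, apart from the last one.

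For $K=3$ the three ranges in~\eqref{eq:exact} cover $[1,3]$, which gives the following.

\begin{corollary}\label{cor:three}
For three workers and $N/3\le S\le N$,
\[
R^\star=\max\Bigl\{\frac{4N}{3}-2S,\ \ \frac{5N}{6}-S,\ \ \frac{N-S}{2}\Bigr\}.
\]
\end{corollary}
At $S=N/2$ this load is $N/3$, whereas the optimum in~\cite{at3,em} is $5N/12$.

Our last result concerns the size of the saving when there are many workers.

\begin{theorem}\label{thm:lin}
For all $K$, all multiples $N$ of $K$, and all real $\hS\in[1,K]$,
\begin{equation}\label{eq:lin}
\frac{N}{\hS}-6SK^{4/5}\ \le\ \Rlin(\hS)\ \le\ \frac{N}{\hS}.
\end{equation}
\end{theorem}
The proof is in Section~\ref{sec:lin}. Fix $\hS=m+\theta$, with $m$ an integer and $0\le\theta<1$. Then~\eqref{eq:lin} gives, uniformly in $N$,
\[
\lim_{K\to\infty}\frac{\Ru(\hS)}{\Rlin(\hS)}=1+\frac{\theta(1-\theta)}{m(m+1)}.
\]
The largest value of this limit is $9/8$, at $\hS=3/2$.

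\subsection{Illustrative Example}
\noindent\textbf{Example 1:} Let $N=K=3$ and $S=3/2$. Workers $1,2,3$ hold files $A,B,C$. Split $A$ into halves $A_1,A_2$ and put $A_3=A_1\oplus A_2$, so that any two of the three pieces determine $A$. Treat $B$ and $C$ in the same way. Worker $k$ stores its own file and $A_k\oplus B_k\oplus C_k$.

Suppose that workers $1,2,3$ now need $B,C,A$, respectively. The master sends
\[
X=(A_2\oplus B_3,\ B_3\oplus C_1).
\]
Each worker holds one of $A_2,B_3,C_1$ and therefore learns all three. Worker~1 obtains $B_1$ from its stored sum, and $B_1,B_3$ give $B$. In the same way, worker~2 obtains $C_1,C_2$ and worker~3 obtains $A_2,A_3$.

The other three-cycle is symmetric, and an exchange between two workers is served by the sum of their files. The stored sums never need to change. Thus the load is $1$ at every iteration, whereas uncoded storage needs $5/4$. \hfill$\blacklozenge$

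\section{Cache Placement}\label{sec:place}
\subsection{File Partitioning and Labeling}
Fix $K\ge3$ and $m\in[K-2]$. Take a finite field $\FF$ with distinct elements $\alpha_1,\dots,\alpha_N$ and distinct elements $\beta_1,\dots,\beta_K$. Let $e_1,\dots,e_K$ be the standard basis of $\FF^K$, and put
\[
\cC=\Bigl\{v\in\FF^K:\ \sum_kv_k=0,\ \ \sum_k\beta_kv_k=0\Bigr\}.
\]
This is a $[K,K-2]$ maximum distance separable (MDS) code.

We use the exterior powers $\Lambda^t\cC$, which have dimension $\binom{K-2}{t}$. Let $\iota_k$ denote contraction with the $k$th coordinate. It is the linear map that vanishes on $\Lambda^0\cC$ and satisfies
\begin{equation}\label{eq:contract}
\iota_k(v\wedge\omega)=v_k\,\omega-v\wedge\iota_k\omega\qquad(v\in\cC).
\end{equation}
The $k$th coordinate is not identically zero on $\cC$, so $\cC$ has a basis in which exactly one vector has a nonzero $k$th coordinate. This basis shows that, on $\Lambda^{m-1}\cC$, the map $\iota_k$ has rank $\binom{K-3}{m-2}$ and a kernel of dimension $\binom{K-3}{m-1}$.

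File $F^n$ consists of $K-1$ subfiles $F^n_1,\dots,F^n_{K-1}\in\Lambda^{m-1}\cC$. Its size is therefore $(K-1)\binom{K-2}{m-1}$ field symbols. Put
\[
F^n_K=-\sum_{j<K}F^n_j .
\]
Any $K-1$ of the $K$ subfiles determine the file.

\subsection{Cache Contents}
Worker $k$ stores:
\begin{enumerate}
\item[(i)] the contractions $\iota_kF^n_j$, for all $n\in[N]$ and $j\in[K-1]$;
\item[(ii)] the sums $\sum_{n\in[N]}\alpha_n^iF^n_k$, for $0\le i<q$;
\item[(iii)] the files of its current batch.
\end{enumerate}
By linearity, (i) also gives every $\iota_kF^n_K$.

Parts (ii) and (iii) consist of $q+q(K-1)=qK$ elements of $\Lambda^{m-1}\cC$. Their contractions are known from (i), so each needs only $\binom{K-3}{m-1}$ further symbols. The cache thus fits in
\[
qK(K-1)\binom{K-3}{m-2}+qK\binom{K-3}{m-1}=qKm\binom{K-2}{m-1}
\]
symbols. Here we used Pascal's rule and $(K-2)\binom{K-3}{m-2}=(m-1)\binom{K-2}{m-1}$. Dividing by the size of a batch gives $\hS=mK/(K-1)$.

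\section{Coded Shuffling for Any Transition Graph: Proof of Theorem~\ref{thm:ach}}\label{sec:deliv}
\subsection{Reduction of the Transition Graph}
Suppose that two different workers each have a file that stays. Exchange the receivers of these two files. All degrees remain $q$, and every file that moved before keeps its receiver. A worker already has the files that stay with it, so it suffices to serve the modified shuffle.

After repeating this step, all staying files belong to one worker $w$. Let $f$ be their number, with $0\le f\le q$. If $f=0$, choose $w$ arbitrarily.

Every worker $k\ne w$ receives $q$ moving files, and at most $q-f$ of them come from $w$. We may therefore select $f$ of them, denoted $n(k,1),\dots,n(k,f)$, whose holders are not $w$.

\subsection{Encoding}
For a moving file $n$ and $j\in[K]$, define
\begin{equation}\label{eq:v}
a_{n,j}=\frac{\beta_j-\beta_{h(n)}}{\beta_{r(n)}-\beta_{h(n)}},\qquad
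v^n_j=e_j-a_{n,j}\,e_{r(n)}-(1-a_{n,j})\,e_{h(n)}.
\end{equation}
Substituting into the two parity checks shows that $v^n_j\in\cC$. Moreover, $a_{n,j}=0$ if and only if $j=h(n)$.

For $0\le i<q-f$ and $j\in[K]$, put
\begin{equation}\label{eq:T}
p_i(x)=x^i\prod_{n\text{ stays}}(x-\alpha_n),\qquad
T_{i,j}=\sum_{n\text{ moves}}p_i(\alpha_n)\,v^n_j\wedge F^n_j .
\end{equation}
For every $j\in[K-1]$, the master broadcasts
\begin{align}
X_{i,j}&=T_{i,j}-T_{i,K}, &&0\le i<q-f,\label{eq:X}\\
X'_{t,j}&=\sum_{k\ne w}v^{n(k,t)}_w\wedge F^{n(k,t)}_j, &&1\le t\le f.\label{eq:Xp}
\end{align}
These are $q(K-1)$ elements of $\Lambda^m\cC$. The load is therefore
\[
R=q\,\frac{\binom{K-2}{m}}{\binom{K-2}{m-1}}=q\,\frac{K-1-m}{m}.
\]

\subsection{Decoding}
\begin{lemma}\label{lem:dec}
From its cache and the messages~\eqref{eq:X} and~\eqref{eq:Xp}, worker $k$ can recover every moving file $n$ with $r(n)=k$.
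\end{lemma}
The proof is in Appendix~\ref{app:dec}. The messages~\eqref{eq:Xp} deliver the selected files, and~\eqref{eq:X} delivers the others. The saving comes from sending only the $K-1$ differences of the $K$ layers. This is enough because a file contributes nothing, at its receiver, to the layer indexed by its holder.

\subsection{Cache Updating}
Parts (i) and (ii) do not depend on the assignment. Each worker keeps them and replaces part (iii) by its new batch. The resulting cache has the form and size given in Section~\ref{sec:place}, so the scheme can be repeated. This proves Theorem~\ref{thm:ach}. \hfill$\blacksquare$

\begin{remark}\label{rem:em}
The corner points of~\cite{em} have a similar description, over the same field, with one parity check in place of two. Let $\cC_1=\{v\in\FF^K:\sum_kv_k=0\}$ and $F^n\in\Lambda^{m-1}\cC_1$. Worker $k$ stores its batch and all $\iota_kF^n$, which gives $\hS=m$. The master sends $\sum_n\alpha_n^i(e_{r(n)}-e_{h(n)})\wedge F^n$ for $0\le i<q$, at load $q(K-m)/m$. By~\eqref{eq:contract}, worker $k$ obtains a Vandermonde system for its new files.
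\end{remark}

\section{Converse for Arbitrary Schemes: Proof of Theorem~\ref{thm:exact}}\label{sec:conv}
The three segments in~\eqref{eq:exact} join the following pairs $(\hS,R/q)$:
\[
(1,K-1)\text{ and }\Bigl(\tfrac{K}{K-1},K-2\Bigr);\qquad
\Bigl(\tfrac{K(K-2)}{K-1},\tfrac1{K-2}\Bigr)\text{ and }\Bigl(K-1,\tfrac1{K-1}\Bigr);\qquad
\Bigl(K-1,\tfrac1{K-1}\Bigr)\text{ and }(K,0).
\]
They are achievable by Theorem~\ref{thm:ach}, Remark~\ref{rem:em} and memory sharing. The point $(2,1)$ for $K=4$ is covered by Remark~\ref{rem:em}.

For the converse we use one iteration only, and only shuffles that move whole batches. Let $B_k$ be the initial batch of worker $k$. Measure entropy in batches, and put $\rho=R/q$. Then $H(B_k)=1$, $H(Z_k)\le\hS$ and $H(X)\le\rho$. For $s\in[K-1]$, let $X^s$ be the broadcast for the shuffle in which every worker $k$ needs $B_{k+s}$, with indices modulo $K$.

\subsection{The First and Third Segments}
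The variables $X^1,Z_1,\dots,Z_{K-1}$ determine all batches, and $(X^1,Z_{k-1})$ determines $B_k$. The chain rule gives
\[
K\le H(X^1)+H(B_1)+\sum_{k=1}^{K-1}H(Z_k|B_k)\le\rho+1+(K-1)(\hS-1).
\]
This is the bound $\rho\ge(K-1)(2-\hS)$.

The variables $Z_1,X^1,\dots,X^{K-1}$ also determine all batches. This gives the cut-set bound $\hS+(K-1)\rho\ge K$.

\subsection{The Second Segment}
We adapt the argument of~\cite{vrj}. For $k\in[K-1]$, let $\Xi_k=X^{K-k}$ be the broadcast from which worker $k$ decodes $B_K$. Let $\Xi_{\ne k}$ denote the other $K-2$ broadcasts. The pair $(Z_k,\Xi_{\ne k})$ determines $B_1,\dots,B_{K-1}$. Writing $\widetilde H$ for entropy conditioned on these batches, we get
\begin{equation}\label{eq:c1}
\hS+(K-2)\rho\ge K-1+\widetilde H(Z_k,\Xi_{\ne k}).
\end{equation}
Put $b_k=\widetilde H(\Xi_{k+1},\dots,\Xi_{K-1})$, so that $b_0\le1$ and $b_{K-1}=0$. By submodularity,
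\[
\widetilde H(Z_k,\Xi_{\ne k})+b_{k-1}\ge\widetilde H(Z_k,\Xi_1,\dots,\Xi_{K-1})+b_k=1+b_k .
\]
Summing over $k\in[K-1]$ gives $\sum_k\widetilde H(Z_k,\Xi_{\ne k})\ge K-2$. Averaging~\eqref{eq:c1} over $k$ now yields
\[
\hS+(K-2)\rho\ge K-1+\frac{K-2}{K-1}=K-\frac1{K-1}.
\]

\subsection{Four Workers}
Let $X$ serve a shuffle in which workers $1,2$ need $B_2,B_3$. Let $X'$ serve one in which they need $B_4,B_1$. Each of $(Z_1,X)$ and $(Z_2,X')$ determines $B_1$ and $B_2$, and together they determine all batches. As in the two-user argument of~\cite{mn},
\[
2\hS+2\rho\ge4+H(Z_1,X|B_1,B_2)+H(Z_2,X'|B_1,B_2)\ge6 .
\]
At $\hS=2$ this gives $\rho\ge1$, and the proof of Theorem~\ref{thm:exact} is complete. \hfill$\blacksquare$

\section{Linear Placement: Proof of Theorem~\ref{thm:lin}}\label{sec:lin}
\subsection{A Product-Code Scheme}
The scheme extends the idea of~\cite{gv} from single parities to general MDS codes. The case $\hS=1$ follows from Remark~\ref{rem:em}. Since $\Rlin$ is nonincreasing, it remains to treat rational values $\hS=\nu/b$ with $\nu>b\ge1$.

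Put $a=\nu-b$. Over a large enough field, fix a $[\nu,b]$ MDS code and a $b\times\nu$ matrix $\mathsf H$ in which any $b$ columns are independent. For $i\in\mathbb Z_\nu$, let $I_i=\{i,\dots,i+b-1\}\subset\mathbb Z_\nu$. Every index lies in exactly $b$ of these sets. Create $N$ \emph{slots}, labeled by $[N]$, and give $q$ of them to each worker.

\subsubsection*{Placement}
A \emph{block} is a pair $(i,x)$ with $i\in\mathbb Z_\nu$ and $x\in[N]^{\mathbb Z_\nu}$. For each $j\in I_i$, the block contains a symbol of file $x_j$, placed in coordinate $j$. Different triples $(i,x,j)$ use different symbols, so a file has $\nu bN^{\nu-1}$ symbols.

Extend the $b$ symbols of each block to a codeword. For $j\notin I_i$, store coordinate $j$ in slot $x_j$. A slot holds $\nu aN^{\nu-1}$ symbols, which is $a/b$ files. Together with its batch, a worker stores $q\nu/b=S$ files.

\subsubsection*{Encoding}
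Represent the new assignment by a bijection $\sigma$ from slots to files. For each tuple of slots $y\in[N]^{\mathbb Z_\nu}$, form a $\nu\times\nu$ matrix $M_y$. Its row $i$ is the codeword of the block $(i,x)$, where $x_j=\sigma(y_j)$ for $j\in I_i$ and $x_j=y_j$ otherwise.

The master sends $\mathsf HM_y$. The $b$ rows of this matrix are codewords, so $b^2$ symbols describe it. The load is
\[
\frac{N^\nu b^2}{\nu bN^{\nu-1}}=\frac{N}{\hS}.
\]

\subsubsection*{Decoding and Updating}
Slot $y_j$ holds $a$ entries of column $j$ of $M_y$. Its owner solves for the other $b$ entries from column $j$ of $\mathsf HM_y$. These entries are symbols of file $\sigma(y_j)$, and all symbols of that file arise in this way. The contents of the slots never change. This proves the upper bound in~\eqref{eq:lin}.

\subsection{Converse}
The lower bound is trivial for $K\le6^5$, so assume $K>6^5$. Use the notation $B_k$ and $\rho$, and the normalization, of Section~\ref{sec:conv}.

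Regard the files as vectors over the prime field, and let $V$ be the space of linear forms in their symbols. Identify a subspace $U\subseteq V$ with the random variable consisting of the values of its forms. Then $H(U)$ is a normalized dimension, $H(V)=K$, and $B_k\subseteq Z_k\subseteq V$.

For a list $\cB$ of subspaces, a subspace $P$, and $\lambda\ge0$, define
\begin{equation}\label{eq:Phi}
\Phi_\lambda(\cB;P)=\min_{U\supseteq P}\Bigl\{H(U)+\lambda\sum_{A\in\cB}H(A|U)\Bigr\}.
\end{equation}
Put
\[
\ell=\lfloor K^{1/5}\rfloor,\qquad L=\bigl\lceil\sqrt{K\ell}\,\bigr\rceil,\qquad c=\lfloor(K-L+1)/\ell\rfloor\ge1 .
\]
Order the workers uniformly at random. Cut the first $c\ell$ of them into consecutive groups $G_1,\dots,G_c$ of size $\ell$. Let $G$ be the union of the groups, and let $Y_i=\sum_{k\in G_i}Z_k$.

The first lemma says that merging the caches within each group changes~\eqref{eq:Phi} very little.

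\begin{lemma}\label{lem:merge}
For every fixed $P$ and $\lambda$,
\[
\EE\Bigl[\Phi_\lambda\bigl((Z_k)_{k\in G};P\bigr)-\Phi_\lambda\bigl((Y_i)_{i\in[c]};P\bigr)\Bigr]\le\hS\sqrt{K\ell}.
\]
\end{lemma}

The second lemma converts~\eqref{eq:Phi} into a bound on a possibly nonlinear broadcast.

\begin{lemma}\label{lem:layer}
Let $P\subseteq Q$ and $Y_1,\dots,Y_c$ be subspaces, and let $X$ be any function of the files. Then
\[
I(X;Q|P)-\lambda\sum_i\bigl[I(X;Y_i|P)-I(X;Y_i|Q)\bigr]\ \ge\ \Phi_\lambda\bigl((Y_i)_i;P\bigr)-H(P)-\lambda\sum_iH(Y_i|P).
\]
\end{lemma}
The proofs are in Appendices~\ref{app:merge} and~\ref{app:layer}. We now combine the lemmas in three steps.

\subsubsection*{A Chain of Subspaces}
The chain is a discretized Harder--Narasimhan filtration~\cite{hn}. Put $\lambda_j=j/\ell$ and $U_0=0$. For $j=1,\dots,\ell$, let $U_j$ attain $\Phi_{\lambda_j}((Z_k)_{k\in[K]};U_{j-1})$. Since $\sum_kZ_k=V$ and $\lambda_\ell=1$, we may take $U_\ell=V$. The chain does not depend on the random order.

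Write $u_j=H(V|U_j)$ and $s_j=\sum_{k\in[K]}H(Z_k|U_j)$. Comparing $U_j$ with the candidate $U_{j-1}$ gives $u_{j-1}-u_j\le\lambda_j(s_{j-1}-s_j)$. Hence
\[
\sum_{j=1}^\ell\frac{u_{j-1}-u_j}{\lambda_j}\le s_0\le K\hS,\qquad \sum_{j=1}^\ell(u_{j-1}-u_j)=K .
\]
By the Cauchy--Schwarz inequality, $\sum_j\lambda_j(u_{j-1}-u_j)\ge K/\hS$. The left side equals $\frac1\ell\sum_{j=0}^{\ell-1}u_j$, so
\begin{equation}\label{eq:u}
\frac1\ell\sum_{j=1}^{\ell-1}u_j\ge\frac K{\hS}-\frac K\ell .
\end{equation}

\subsubsection*{Choice of the Shuffle}
For $1\le j<\ell$, let $\delta_j$ be the difference inside the expectation in Lemma~\ref{lem:merge}, with $P=U_j$ and $\lambda=\lambda_j$. Fix an order for which
\begin{equation}\label{eq:delta}
\sum_{j=1}^{\ell-1}\delta_j\le(\ell-1)\hS\sqrt{K\ell}.
\end{equation}
Let $X$ be the broadcast for the shuffle in which each group is a cycle: every worker in a group needs the batch of the next one. The workers outside $G$ keep their batches. Define
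\[
\xi_j=\sum_iI(X;Y_i|U_j),\qquad \Delta_j=\sum_{k\in G}H(Z_k|U_j)-\sum_iH(Y_i|U_j)\ge0 .
\]
Decoding along the cycle $G_i$, starting from the batch of its first worker, shows that
\[
H(Y_i|X,U_j)\le1+\sum_{k\in G_i}H(Z_k|B_k,U_j)=1+\sum_{k\in G_i}\bigl[H(Z_k|U_j)-H(B_k|U_j)\bigr].
\]
Also $\sum_{k\in G}H(B_k|U_j)\ge u_j-(K-c\ell)$. Therefore
\begin{equation}\label{eq:xi}
\xi_j\ge u_j-(K-c\ell)-c-\Delta_j .
\end{equation}

\subsubsection*{Summing Along the Chain}
The subspace $U_j$ attains $\Phi_{\lambda_j}((Z_k)_{k\in[K]};U_j)$. It still attains the minimum when the workers outside $G$ are deleted from the list, because the deleted terms are nonincreasing in $U$. Thus, for $P=U_j$ and $\lambda=\lambda_j$, the right side in Lemma~\ref{lem:layer} equals $\lambda_j\Delta_j-\delta_j$. Taking $Q=U_{j+1}$, we obtain
\[
I(X;U_{j+1}|U_j)\ge\lambda_j(\xi_j-\xi_{j+1})+\lambda_j\Delta_j-\delta_j .
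\]
Sum over $1\le j<\ell$. Since $\xi_\ell=0$ and $\lambda_j\ge1/\ell$,
\[
\rho\ge H(X)\ge\frac1\ell\sum_{j=1}^{\ell-1}(\xi_j+\Delta_j)-\sum_{j=1}^{\ell-1}\delta_j .
\]
We have $c\le K/\ell$ and $K-c\ell\le\sqrt{K\ell}+\ell$. Substituting~\eqref{eq:u}--\eqref{eq:xi} gives
\[
\rho\ge\frac K{\hS}-\frac{2K}{\ell}-\ell-\hS\ell\sqrt{K\ell}\ \ge\ \frac K{\hS}-6\hS K^{4/5},
\]
where the last step uses $K^{1/5}/2\le\ell\le K^{1/5}$. Multiplying by $q$ proves Theorem~\ref{thm:lin}. \hfill$\blacksquare$

\section{Conclusion}\label{sec:concl}
Coded storage strictly improves the worst-case shuffling trade-off between every two consecutive integer values of $\hS$ up to $K-1$, for every number of files and workers. The new points lie on the same hyperbola as the uncoded ones. They give the exact trade-off for three workers, and its two end portions for any number of workers.

Two questions remain. First, we have not proved that $R^\star\ge\Rh$ everywhere. This would make every point of Theorem~\ref{thm:ach}, and every corner point of~\cite{em}, optimal without restriction. For integer $2\le\hS\le K-2$ and $K\ge5$, Theorem~\ref{thm:lin} gives it only for linear placement and only up to its error term. Second, for $K\ge4$ we do not know the exact curve between $\hS=K/(K-1)$ and $\hS=K(K-2)/(K-1)$.

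\appendices
\section{Proof of Lemma~\ref{lem:dec}}\label{app:dec}
Fix a worker $k$. By part (i) of its cache, it can compute every term of the form $v\wedge\iota_kF^n_j$.

\subsection{The Selected Files}
Suppose $k\ne w$. By~\eqref{eq:contract}, worker $k$ obtains from $\iota_kX'_{t,j}$ the sum
\[
\sum_{k'\ne w}\bigl(v^{n(k',t)}_w\bigr)_k\,F^{n(k',t)}_j .
\]
The vector $v^{n(k',t)}_w$ is supported on $w$, $k'$ and the holder of file $n(k',t)$. A term with $k'\ne k$ therefore either vanishes or involves a file that worker $k$ holds.

The term with $k'=k$ has coefficient $-a_{n(k,t),w}$. This is nonzero, because the holder of $n(k,t)$ is not $w$. As $j$ ranges over $[K-1]$, worker $k$ recovers the file $n(k,t)$.

\subsection{The Remaining Files}
Now let $k$ be arbitrary, and let $D$ be the set of moving files with receiver $k$ that have not been selected. Then $|D|=q-f$, both for $k=w$ and for $k\ne w$. By~\eqref{eq:contract}, \eqref{eq:v} and~\eqref{eq:T},
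\begin{align*}
\iota_kT_{i,j}={}&\mathbf 1_{\{j=k\}}\sum_{n\text{ moves}}p_i(\alpha_n)F^n_k
-\sum_{\substack{n\text{ moves}\\ r(n)=k}}p_i(\alpha_n)a_{n,j}F^n_j\\
&-\sum_{\substack{n\text{ moves}\\ h(n)=k}}p_i(\alpha_n)(1-a_{n,j})F^n_j
-\sum_{n\text{ moves}}p_i(\alpha_n)\,v^n_j\wedge\iota_kF^n_j .
\end{align*}
The first sum may be extended to all $n\in[N]$, since $p_i(\alpha_n)=0$ for staying files. As $\deg p_i<q$, this sum is known from part (ii) of the cache. The third sum is known from part (iii), and the fourth from part (i). The selected files can be removed from the second sum.

Thus $\iota_kX_{i,j}$ gives worker $k$ the values
\[
\sum_{n\in D}p_i(\alpha_n)\bigl(a_{n,j}F^n_j-a_{n,K}F^n_K\bigr),\qquad 0\le i<q-f .
\]
The square matrix $(p_i(\alpha_n))$, with $n\in D$, is a Vandermonde matrix whose columns are scaled by nonzero constants. It is therefore invertible. The worker learns $a_{n,j}F^n_j-a_{n,K}F^n_K$ for every $n\in D$ and every $j\in[K]$, the case $j=K$ being trivial.

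Taking $j=h(n)$, for which $a_{n,j}=0$, reveals $a_{n,K}F^n_K$. Hence all the products $a_{n,j}F^n_j$ are known. This gives the $K-1$ subfiles with $j\ne h(n)$, and these determine $F^n$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:merge}}\label{app:merge}
We omit the subscript $\lambda$. Let $\varphi(U)$ be the expression minimized in~\eqref{eq:Phi} for a list $\cB$. We use two properties of it.

First, dimension is modular, and $A+(U\cap U')\subseteq(A+U)\cap(A+U')$. It follows that
\begin{equation}\label{eq:submod}
\varphi(U+U')+\varphi(U\cap U')\le\varphi(U)+\varphi(U').
\end{equation}
Second, $\varphi(U+Z_k)\le\varphi(U)+\hS$, so
\begin{equation}\label{eq:lip}
0\le\Phi(\cB;P+Z_k)-\Phi(\cB;P)\le\hS .
\end{equation}

\subsection{Merging One Group}
Label the caches of one group $Z_1,\dots,Z_\ell$, and let $Y$ be their sum. We claim that, for every $\cB$ and $P$,
\begin{equation}\label{eq:one}
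\Phi(\cB,Z_1,\dots,Z_\ell;P)-\Phi(\cB,Y;P)\le\sum_{k=1}^\ell\Phi(\cB;P+Z_k)-\Phi(\cB;P+Y)-(\ell-1)\Phi(\cB;P).
\end{equation}
Let $D_0$ attain $\Phi(\cB,Y;P)$, and let $C_k$ attain $\Phi(\cB;P+Z_k)$. Define
\[
D_k=D_{k-1}+C_k,\qquad A_k=D_{k-1}\cap C_k,\qquad A=A_1+\dots+A_\ell .
\]
Apply~\eqref{eq:submod} to each pair $D_{k-1},C_k$ and sum. Since $D_\ell\supseteq P+Y$,
\[
\sum_k\varphi(A_k)\le\varphi(D_0)+\sum_k\Phi(\cB;P+Z_k)-\Phi(\cB;P+Y).
\]
Every $A_k$ contains $P$. Hence $\ell-1$ further applications of~\eqref{eq:submod} give
\[
\varphi(A)\le\sum_k\varphi(A_k)-(\ell-1)\Phi(\cB;P).
\]
Finally, $Z_k\subseteq C_k$ implies $Z_k\cap A_k=Z_k\cap D_{k-1}$. Therefore
\[
H(Z_k|A)\le H(Z_k|A_k)=H(Z_k|D_{k-1})\le H(Z_k|D_0,Z_1,\dots,Z_{k-1}),
\]
and $\sum_kH(Z_k|A)\le H(Y|D_0)$. Using $A$ as a candidate for $\Phi(\cB,Z_1,\dots,Z_\ell;P)$ proves~\eqref{eq:one}.

\subsection{Averaging}
We make the right side of~\eqref{eq:one} small by conditioning on a random number of extra caches. This is the pinning idea of~\cite{montanari}.

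At least $L-1$ workers lie outside $G$. For $0\le p<L$, let $P_p$ be the sum of $P$ and the caches of the first $p$ of them. Let $\cF_i$ be the list consisting of $Y_1,\dots,Y_i$ and the individual caches in $G_{i+1},\dots,G_c$.

Fix $i$ and condition on all groups except $G_i$. The remaining workers are then in uniformly random order. Let $\cB$ be the list $\cF_i$ with $Y_i$ deleted. Let $g(r)$ be the expectation of $\Phi(\cB;P+E)$, where $E$ is the sum of the caches of $r$ distinct random remaining workers. By~\eqref{eq:lip}, the increments $\gamma_r=g(r+1)-g(r)$ lie in $[0,\hS]$. By~\eqref{eq:one},
\[
\EE\bigl[\Phi(\cF_{i-1};P_p)-\Phi(\cF_i;P_p)\bigr]\le\ell g(p+1)-g(p+\ell)-(\ell-1)g(p)=\sum_{t=0}^{\ell-1}(\gamma_p-\gamma_{p+t}).
\]
For each $t$, telescoping gives $\sum_{p=0}^{L-1}(\gamma_p-\gamma_{p+t})\le t\hS$. Removing the conditioning and summing over $i$, we get
\[
\frac1L\sum_{p=0}^{L-1}\EE\bigl[\Phi(\cF_0;P_p)-\Phi(\cF_c;P_p)\bigr]\le\frac{c\binom\ell2\hS}{L}\le\frac{K\ell\hS}{2L}.
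\]
By~\eqref{eq:lip}, $\Phi(\cF_0;P)\le\Phi(\cF_0;P_p)$ and $\Phi(\cF_c;P_p)\le\Phi(\cF_c;P)+p\hS$. Thus
\[
\EE\bigl[\Phi(\cF_0;P)-\Phi(\cF_c;P)\bigr]\le\hS\Bigl(\frac{L-1}2+\frac{K\ell}{2L}\Bigr)\le\hS\sqrt{K\ell},
\]
as required. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:layer}}\label{app:layer}
We use the entropy form of the Brascamp--Lieb theorem for finite abelian groups (see~\cite{christ}). Let $y_1,\dots,y_c$ be homomorphisms defined on such a group. Among all distributions of a random element $\omega$, the quantity
\[
\mathcal D(\omega)=H(\omega)-\lambda\sum_iH(y_i(\omega))
\]
is maximized by the uniform distribution on some subgroup.

For completeness we recall the doubling proof, in the style of~\cite{gn}. Choose a maximizer $\omega$ of largest entropy, and let $\omega'$ be an independent copy. We have
\begin{align*}
2H(\omega)&=H(\omega+\omega')+H(\omega|\omega+\omega'),\\
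2H(y_i(\omega))&\ge H(y_i(\omega+\omega'))+H(y_i(\omega)|\omega+\omega').
\end{align*}
So $2\mathcal D(\omega)$ is at most $\mathcal D(\omega+\omega')$ plus an average of values of $\mathcal D$. Hence $\omega+\omega'$ is also a maximizer, and $H(\omega+\omega')=H(\omega)$. This makes $\omega+\omega'$ independent of $\omega'$. The law of $\omega$ is then invariant under differences of points of its support, so it is uniform on a coset. Translation does not change $\mathcal D$.

Now put $Y_i'=(Y_i+P)\cap Q$. Given $Y_i'$, the variables $Y_i+P$ and $Q$ are independent. Therefore
\begin{equation}\label{eq:cap}
I(X;Y_i|P)=I(X;Y_i'|P)+I(X;Y_i+P|Y_i')\le I(X;Y_i'|P)+I(X;Y_i|Q).
\end{equation}
Condition on values of $X$ and $P$. The value of $Q$ then ranges over a coset of the annihilator of $P$ in the dual of $Q$. Over a prime field, the subgroups of this annihilator are the annihilators of the subspaces $U$ with $P\subseteq U\subseteq Q$. Applying the theorem and averaging gives
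\[
H(Q|X,P)-\lambda\sum_iH(Y_i'|X,P)\le\max_{P\subseteq U\subseteq Q}\Bigl\{H(Q|U)-\lambda\sum_iH(Y_i'|U)\Bigr\}.
\]
For each such $U$, both $H(Y_i'|P)-H(Y_i'|U)$ and $H(Y_i|P)-H(Y_i|U)$ equal $H((Y_i+P)\cap U)-H(P)$. Subtracting the last display from $H(Q|P)-\lambda\sum_iH(Y_i'|P)$ therefore gives
\[
I(X;Q|P)-\lambda\sum_iI(X;Y_i'|P)\ge\min_{P\subseteq U\subseteq Q}\Bigl\{H(U)+\lambda\sum_iH(Y_i|U)\Bigr\}-H(P)-\lambda\sum_iH(Y_i|P).
\]
The minimum is at least $\Phi_\lambda((Y_i)_i;P)$. Together with~\eqref{eq:cap}, this proves the lemma. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{lee} K.~Lee, M.~Lam, R.~Pedarsani, D.~Papailiopoulos, and K.~Ramchandran, ``Speeding up distributed machine learning using codes,'' arXiv:1512.02673.
\bibitem{at-worst} M.~A.~Attia and R.~Tandon, ``On the worst-case communication overhead for distributed data shuffling,'' arXiv:1609.09823.
\bibitem{at3} M.~A.~Attia and R.~Tandon, ``Information theoretic limits of data shuffling for distributed learning,'' arXiv:1609.05181.
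\bibitem{at-near} M.~A.~Attia and R.~Tandon, ``Near optimal coded data shuffling for distributed learning,'' arXiv:1801.01875.
\bibitem{em} A.~Elmahdy and S.~Mohajer, ``On the fundamental limits of coded data shuffling for distributed machine learning,'' arXiv:1807.04255.
\bibitem{wan} K.~Wan, D.~Tuninetti, M.~Ji, G.~Caire, and P.~Piantanida, ``Fundamental limits of decentralized data shuffling,'' arXiv:1807.00056.
\bibitem{mn} M.~A.~Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' arXiv:1209.5807.
\bibitem{yma} Q.~Yu, M.~A.~Maddah-Ali, and A.~S.~Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.
\bibitem{cfl} Z.~Chen, P.~Fan, and K.~B.~Letaief, ``Fundamental limits of caching: Improved bounds for users with small buffers,'' \emph{IET Commun.}, vol.~10, 2016.
\bibitem{gv} J.~G\'omez-Vilardeb\'o, ``Fundamental limits of caching: Improved bounds with coded prefetching,'' arXiv:1612.09071.
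\bibitem{vrj} K.~P.~Vijith Kumar, B.~K.~Rai, and T.~Jacob, ``Fundamental limits of coded caching: The memory rate pair $(K-1-1/K,\,1/(K-1))$,'' arXiv:1905.08471.
\bibitem{shao} S.~Shao, J.~G\'omez-Vilardeb\'o, K.~Zhang, and C.~Tian, ``On the fundamental limits of coded caching systems with restricted demand types,'' arXiv:2006.16557.
\bibitem{hn} G.~Harder and M.~S.~Narasimhan, ``On the cohomology groups of moduli spaces of vector bundles on curves,'' \emph{Math. Ann.}, vol.~212, 1975.
\bibitem{montanari} A.~Montanari, ``Estimating random variables from random sparse observations,'' \emph{European Trans. Telecommun.}, vol.~19, 2008.
\bibitem{christ} M.~Christ, ``The optimal constants in H\"older--Brascamp--Lieb inequalities for discrete commutative groups,'' preprint, 2013.
\bibitem{gn} Y.~Geng and C.~Nair, ``The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
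\end{thebibliography}

\end{document}
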